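# The Expanding Direction of Period Doubling from the Fixed Point Equation Alone

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give an elementary proof that the period doubling operator has an expanding direction at its fixed point. Integrating the chain rule for the Schwarzian derivative shows that the fixed point has negative Schwarzian. The mean value theorem then gives the convexity needed for an invariant cone, and a nested interval argument produces the direction and its rate, with geometrically small errors. We use no concavity hypothesis, numerical estimate, fixed point theorem or spectral theory. The proof is the same for every critical exponent $r>1$.

**Contents**

§1 Introduction.

§2 The Fixed Point and Its Induced Operator.

- §2.1 Linearizing the period doubling operator.
- §2.2 The shape of the fixed point.
- §2.3 A complex neighborhood.

§3 Constructing the Expanding Direction.

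- §3.1 An invariant cone.
- §3.2 The iteration.
- §3.3 A formula for computation.

## §1 Introduction

**The period doubling operator.** Let $I=[-1,1]$ and fix $r>1$. We consider folding mappings $g(x)=f(|x|^r)$, where $f$ is real analytic on $[0,1]$, $f(0)=1$, and $f'<0$ on $[0,1]$. The classical case of a non-degenerate critical point is $r=2$. If $a=-g(1)$ satisfies $0<a<1$ and $a<g(a)$, put
$$R(g)(x)=-a^{-1}g(g(ax)).$$
A *tangent vector* is a function $W(|x|^r)$ with $W$ real analytic on $[0,1]$ and $W(0)=0$. We write $T_gR$ for the derivative of $R$ at $g$.

**Feigenbaum's conjecture and earlier work.** Feigenbaum [F] and Coullet and Tresser [CT] discovered the universal ratio $4.669\ldots$ of period doubling cascades. The conjectured explanation is that $R$ has a fixed point with (i) contraction in codimension one and (ii) an expanding direction. Lanford [La] proved this with a computer. For the existence of fixed points see also [CE] and [E]. Quasiconformal methods give part (i) and hyperbolicity [Su], [Ly], [Sm].

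Two direct proofs of (ii) are closest to ours. Jiang, Morita and Sullivan [JMS] treat $r=2$ and construct an analytic eigenvector with eigenvalue at least $\alpha(\alpha-1)$, where $\alpha=1/a$. They assume that $g$ is concave, citing [La], and use the estimate $\alpha>1+\sqrt2$. They apply Brouwer's theorem to a sequence of matrices, extract a bounded limiting eigenvector, show that it is Lipschitz, and obtain analyticity from a theorem of Ruelle.

Eckmann and Epstein [EE] treat every $r$ by applying the Krein–Rutman theorem to a cone of decreasing functions of $|x|^r$. The invariance of their cone rests on a priori estimates for $f$ and $\alpha$. These come from the continuation of $f^{-1}$ to a slit plane and the theory of Herglotz functions. (This account of [EE] is from memory. No step below depends on it.)

**What is proved here.**

**Theorem.** *Let $g$ be a fixed point of $R$ and let $\alpha=-1/g(1)$. There are a nonzero tangent vector $v$ and numbers $\delta$ and $\theta\in(0,1)$ with the following properties.*

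*(1) $T_gR\,v=\delta v$, and $\max\{2,\ \alpha^r-\alpha\}<\delta<\alpha^r$.*

*(2) For every tangent vector $w$ there is a number $\ell(w)$ such that*
$$\delta^{-n}(T_gR)^nw=\ell(w)\,v+O(\theta^n)\quad\text{uniformly on } I.$$
*In particular, $\delta$ is simple and exceeds the modulus of every other eigenvalue.*

*(3) The explicit finite sums of §3.3 give $\delta$ and $v$ with error $O(\theta^n)$.*

For $r=2$ this contains the theorem of [JMS], without its concavity assumption. It also covers large exponents, where concavity fails. Like [JMS], we take the fixed point as given and do not address part (i).

**Remarks on the method.** The induced operator and its neutral eigenvector appear in [JMS], as does a cone of monotone vectors. The coordinate $|x|^r$, the cone in the form used here, and the bounds $\alpha^r-\alpha<\delta<\alpha^r$ are those of [EE]. In §3.2 we use two classical devices, Ehrling's inequality and Doeblin's argument for Markov chains, and prove what we need of each.

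The main simplification is in §2.2. There, two short calculus arguments, which we believe to be new, replace both the computer-assisted input of [JMS] and the Herglotz estimates of [EE]. Negative Schwarzian derivative has been obtained elsewhere from real bounds [K], and for particular fixed points by computer [BGM]. Here it takes one integration. Beyond calculus, the proof uses only Cauchy's estimate and Vitali's convergence theorem.

## §2 The Fixed Point and Its Induced Operator

From now on $R(g)=g$. We work in the coordinate $t=|x|^r\in[0,1]$. Put
$$b=a^r,\qquad F=|f|^r,\qquad \phi(t)=F(bt),$$
and let $c$ be the zero of $f$. Thus $F(0)=1$, $F(c)=0$, $F(1)=b$, and $F'<0$ on $[0,c)$. Since $f(b)=g(a)>a$, the mapping $\phi(t)=f(bt)^r$ is analytic, $\phi'<0$, and $F(b)>b$. The fixed point equation becomes
$$f\circ\phi=-af,\qquad\text{whence}\qquad F(F(bt))=bF(t).\tag{2.1}$$
In particular $f(F(b))=a^2>0$, so
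$$0<b<F(b)<c<1.\tag{2.2}$$
Evaluating the first identity in (2.1) and its derivative at $c$, and the derivative of the second at $0$, gives
$$\phi(c)=c,\qquad \phi'(c)=-a,\qquad F'(1)=1.\tag{2.3}$$

### §2.1 Linearizing the period doubling operator

The *induced operator* $L$ adds the pull-backs of a vector field $X$ on $[0,1]$ under $t\mapsto bt$ and $\phi$:
$$LX(t)=\frac{X(bt)}{b}-p(t)\,X(\phi(t)),\qquad p=-\frac1{\phi'}>0.$$
We identify the tangent vector $W(|x|^r)$ with the field $X=W/f'$. Put
$$N(t)=t-\frac{f(t)}{rf'(t)},\qquad \Pi X=X-\frac{X(0)}{N(0)}\,N.$$
Here $N(0)>0$, and $\Pi$ projects along $N$ onto the fields vanishing at $0$.

**Lemma 1.** *We have $LN=N$ and $T_gR\circ\Pi=\Pi\circ L$.*

*Proof.* Since $\phi(t)=f(bt)^r$ and $f\circ\phi=-af$,
$$\frac{N(bt)}b=t-\frac{\phi}{\phi'},\qquad \frac{N\circ\phi}{\phi'}=\frac{\phi}{\phi'}-\frac{f}{rf'}.$$
Adding these gives $LN=N$.

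In terms of $f$, the operator $R$ is $f\mapsto-s^{-1}f\big(f(s^rt)^r\big)$, with $s=-f(1)$. Vary $f$ in the direction $f'X$, where $X(0)=0$. With $s$ held at $a$, the first variation is
$$-\alpha f'(\phi(t))\,\big[X(\phi(t))+F'(bt)X(bt)\big]=f'(t)\,LX(t),$$
because $f'=-\alpha(f'\circ\phi)\phi'$. With $f$ held fixed, the expression equals $(a/s)f((s/a)^rt)$, whose $s$-derivative at $a$ is $\alpha rf'N$.

So $T_gR\,X$ differs from $LX$ by a multiple of $N$. It vanishes at $0$, because every renormalized mapping has value $1$ there. Hence $T_gR\,X=\Pi LX$. Finally, $\Pi L\Pi=\Pi L$ because $\Pi LN=0$. ∎

It is therefore enough to find an analytic eigenvector of $L$ with eigenvalue greater than $1$.

### §2.2 The shape of the fixed point

Where $H'\ne0$, the Schwarzian derivative $SH=H'''/H'-\frac32(H''/H')^2$ satisfies
$$S(H\circ G)=(SH\circ G)\,(G')^2+SG,\qquad \big(|H'|^{-1/2}\big)''=-\tfrac12\,SH\,|H'|^{-1/2}.$$
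So the condition $SH\le0$ is preserved by composition, and it means that $|H'|^{-1/2}$ is convex. The power $x^r$ has Schwarzian $(1-r^2)/(2x^2)<0$ for $x>0$.

**Lemma 2.** *We have $Sf\le0$ on $[0,1]$. Consequently $SF\le0$ on $[0,c)$ and $Sg\le0$ on $(0,1]$.*

*Proof.* By (2.1) and the formula $\phi(t)=f(bt)^r$,
$$Sf(t)=Sf(\phi(t))\,\phi'(t)^2+S\phi(t)<Sf(\phi(t))\,\phi'(t)^2+b^2Sf(bt).$$
Therefore the continuous function $\rho=\sqrt{\max(Sf,0)}$ satisfies
$$\rho(t)\le|\phi'(t)|\,\rho(\phi(t))+b\,\rho(bt),$$
with strict inequality wherever $\rho(t)>0$. If $\rho$ were not identically zero, integration would give
$$\int_0^1\rho<\int_{F(b)}^1\rho+\int_0^b\rho.$$
This is impossible, since $b<F(b)$. ∎

**Lemma 3.** *We have $p'>0$ on $[0,1]$, and $\kappa:=1/b-p(1)>0$.*

*Proof.* Let $H=F\circ F$. By (2.2) and Lemma 2, $H'>0$ and $SH\le0$ on $[b,c)$. The identity $H(bt)=bF(t)$ gives
$$H(b)=b^2,\qquad H'(b)=1,\qquad bH''(b)=F''(1).$$
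Since $H(b)<b$ and $H(c)=1>c$, the mean value theorem gives a point of $(b,c)$ where $H'>1$. The convex function $(H')^{-1/2}$ is smaller there than at $b$, so its derivative at $b$ is negative. Thus $H''(b)>0$, and so $F''(1)>0$.

Differentiating $F(F(bt))=bF(t)$ twice at $0$, and using $F'(1)=1$, we get
$$(1-b)F''(0)=b\,F''(1)F'(0)^2>0.$$
So the convex function $|F'|^{-1/2}$ has positive derivative at $0$, and hence throughout $[0,c)$. As $p(t)=1/(b|F'(bt)|)$, this proves $p'>0$.

It also shows that $|F'(b)|>|F'(F(b))|$. The product of these two numbers is $H'(b)=1$. Hence $|F'(b)|>1$, that is, $p(1)<1/b$. ∎

### §2.3 A complex neighborhood

**Lemma 4.** *There is a bounded connected open set $U\subset\mathbf C$ containing $[0,1]$, on which $\phi$ and $p$ are holomorphic and bounded, such that $t\mapsto bt$ and $\phi$ map $U$ into a compact subset of $U$.*

*Proof.* Use the coordinate $y=f(t)\in J=[-a,1]$. By (2.1), $\phi$ becomes $y\mapsto-ay$, and $t\mapsto bt$ becomes the mapping $\psi:J\to[g(a),1]$ with $g(\psi(y))=-ay$.

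Let $x_0=c^{1/r}$. By (2.3), $g(ax_0)=x_0$ and $|g'(1)|=\alpha^{r-1}>1$. Differentiating $g(g(ax))=-ag(x)$ at $x_0$ gives $g'(ax_0)=-1$. Since $|g'|^{-1/2}$ is convex, $|g'|\ge1$ on $[ax_0,1]$, an interval containing $[g(a),1]$. Hence $|\psi'|\le a<1$ on $J$.

Both mappings are thus uniform contractions of the complex $\eta$-neighborhood of $J$ when $\eta$ is small. Let $U$ be the image of this neighborhood under the univalent extension of $f^{-1}$. ∎

*Remark.* These two contractions of $J$ are the inverse branches of the expanding mapping $\sigma$ of [JMS]. So $L$ is their operator $\mathcal L_\varphi$, written in the coordinate $t$.

## §3 Constructing the Expanding Direction

We show that the iterates $X_n=L^n1$ of the constant field $1$ converge, after normalization, to an eigenvector.

### §3.1 An invariant cone

Let
$$K=\{X\in C^1[0,1]:\ X'\le0,\ X(1)\ge0\},$$
and write $X\preceq Y$ when $Y-X\in K$. Members of $K$ are nonnegative, so $X\preceq Y$ implies $X\le Y$.

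**Proposition A.** *If $X\in K$, then $LX\in K$ and $LX(1)\ge\kappa X(b)\ge\kappa X(1)$.*

*Proof.* Since $p\phi'=-1$, we have
$$(LX)'(t)=X'(bt)+X'(\phi(t))-p'(t)X(\phi(t)),\tag{3.1}$$
and this is nonpositive by Lemma 3. Since $F(b)>b$, we have $LX(1)=X(b)/b-p(1)X(F(b))\ge\kappa X(b)$. ∎

In particular, every $X_n$ lies in $K$ and is positive. Moreover $X_1=1/b-p$ is an interior point of $K$ in the $C^1$ norm, because $X_1'<0$ on $[0,1]$ and $X_1(1)=\kappa>0$.

### §3.2 The iteration

Let $\|\cdot\|$ be the supremum norm on $U$. By Lemma 4, $L$ is a bounded operator on the bounded holomorphic functions on $U$.

**Proposition B.** *The ratios $q_n=\|X_n\|/X_n(1)$ are bounded.*

*Proof.* There is a constant $C$ such that every bounded holomorphic $Y$ on $U$ satisfies
$$\|LY\|\le\frac\kappa2\,\|Y\|+C\max_{[b,1]}|Y|.$$
Otherwise there would be functions $Y_k$ with $\|Y_k\|=1$, $\max_{[b,1]}|Y_k|\to0$ and $\|LY_k\|>\kappa/2$. By Vitali's theorem, $Y_k\to0$ uniformly on compact subsets of $U$. Lemma 4 would then give $\|LY_k\|\to0$, a contradiction.

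Take $Y=X_n$, whose maximum on $[b,1]$ is $X_n(b)$, and divide by $X_{n+1}(1)$. Proposition A yields $q_{n+1}\le q_n/2+C/\kappa$. ∎

**Proposition C.** *There is $\theta\in(0,1)$ such that, for each $Y\in C^1[0,1]$ and a suitable number $\ell(Y)$,*
$$L^nY/X_n=\ell(Y)+O(\theta^n)\quad\text{uniformly on }[0,1].$$

*Proof.* By Proposition B and Cauchy's estimate, the functions $X_{n+1}/X_n(1)=L\big(X_n/X_n(1)\big)$ are bounded in $C^1[0,1]$. As $X_1$ is interior to $K$, there is $\varepsilon\in(0,1)$ with $\varepsilon X_{n+1}/X_n(1)\preceq X_1$ for all $n$. Every $Z\in K$ satisfies $Z\succeq Z(1)\cdot1$, so
$$LZ\succeq Z(1)X_1\succeq\varepsilon\,\frac{Z(1)}{X_n(1)}\,X_{n+1}.\tag{3.2}$$

We construct nested intervals $[m_n,M_n]$, for $n\ge1$, such that
$$m_nX_n\preceq L^nY\preceq M_nX_n.$$
The first exists because $X_1$ is interior to $K$. Given the $n$-th, put $\mu=L^nY(1)/X_n(1)\in[m_n,M_n]$. Applying (3.2) to $L^nY-m_nX_n$ and to $M_nX_n-L^nY$ shows that we may take
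$$m_{n+1}=m_n+\varepsilon(\mu-m_n),\qquad M_{n+1}=M_n-\varepsilon(M_n-\mu).$$
Each step multiplies the length by $\theta=1-\varepsilon$. Since $m_n\le L^nY/X_n\le M_n$, the common point of the intervals is the required $\ell(Y)$. ∎

*Proof of the Theorem, parts (1) and (2).* Put $\delta=\ell(X_1)$. Then $X_{n+1}/X_n=\delta+O(\theta^n)$, and $\delta\ge\kappa>0$ by Proposition A. So the product of the positive functions $X_{n+1}/(\delta X_n)$ converges uniformly to a positive function $h$, and
$$\delta^{-n}X_n=h+O(\theta^n)\quad\text{on }[0,1].\tag{3.3}$$
By Proposition B, the functions $\delta^{-n}X_n$ are uniformly bounded on $U$. By Vitali's theorem, $h$ extends holomorphically to $U$. Passing to the limit gives $h\in K$ and $Lh=\delta h$.

Let $m=\min_{[0,1]}(-h')\ge0$. At a point where this minimum is attained, (3.1) gives $\delta m>2m$, because $p'>0$ and $h>0$. Hence $m>0$ and $\delta>2$.

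At $t=0$, the equation $Lh=\delta h$ reads
$$\delta=\alpha^r-p(0)\,h(1)/h(0).$$
Here $0<h(1)\le h(0)$, and $0<p(0)<p(c)=\alpha$ by Lemma 3 and (2.3). Thus $\alpha^r-\alpha<\delta<\alpha^r$.

Since $LN=N$ and $\delta\ne1$, the field $h$ is not a multiple of $N$. So $\Pi h\neq0$, and by Lemma 1 the tangent vector
$$v(x)=(f'\cdot\Pi h)(|x|^r)$$
satisfies $T_gR\,v=\delta v$. This proves (1).

Proposition C and (3.3) give $\delta^{-n}L^nY=\ell(Y)h+O(\theta^n)$. If $Y$ represents a tangent vector, then $(T_gR)^nY=\Pi L^nY$ by Lemma 1. Applying $\Pi$ proves (2). ∎

*Remark.* For $r=2$, the vector $v$ belongs to the usual Banach spaces of holomorphic functions on which $T_gR$ acts. Let $D\supset I$ be any bounded domain such that $g$ is holomorphic near $\overline D$, and $x\mapsto ax$ and $x\mapsto g(ax)$ send $\overline D$ into $D$. For some constant $\gamma$, the eigenvalue equation reads
$$\delta v(x)=-\alpha\big[v(g(ax))+g'(g(ax))\,v(ax)\big]+\gamma\,\big(g(x)-xg'(x)\big).$$
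Both mappings preserve $I$ and contract the hyperbolic metric of $D$ by a factor $k<1$. So the equation continues $v$ from the hyperbolic $s$-neighborhood of $I$ to the $(s/k)$-neighborhood. Repeating this continues $v$ to $D$, and one more application continues it to a neighborhood of $\overline D$.

### §3.3 A formula for computation

*Proof of the Theorem, part (3).* By the chain rule, $X_n$ is the sum of $1/\chi'$ over the $2^n$ compositions $\chi$ of $n$ mappings, each equal to $t\mapsto bt$ or to $\phi$. By (2.1),
$$bF^{\circ k}(t)=F^{\circ 2k}(bt),\qquad \phi(F^{\circ k}(t))=F^{\circ(2k+1)}(bt).$$
By induction, these compositions are the mappings $t\mapsto F^{\circ k}(b^nt)$ with $0\le k<2^n$. Thus $X_n=b^{-n}s_n$, where
$$s_n(t)=\sum_{k=0}^{2^n-1}\frac1{(F^{\circ k})'(b^nt)}.$$
Now (3.3) gives
$$\delta=\alpha^r\,\frac{s_{n+1}(0)}{s_n(0)}+O(\theta^n),\qquad \frac{v(x)}{h(0)}=\frac{(f'\cdot\Pi s_n)(|x|^r)}{s_n(0)}+O(\theta^n).$$
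These are the rate of expansion and the expanding direction. ∎

The first formula uses only derivatives along the critical orbit. As an illustration, take $r=2$ and the familiar approximation $g(x)\approx1-1.5276x^2+0.1048x^4+0.0267x^6$, with $\alpha\approx2.5029$. For $n=0,1,2$ the formula gives approximately $4.21$, $4.56$ and $4.65$.
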